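# Deterministic Temperature-1 Assembly Systems of Regular Pentagons or Dominoes Cannot Compute

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-cooperative (temperature 1) tile assembly in the plane is known to be Turing universal with any regular polygon of at least seven sides, and with any polyomino of at least three cells. Deterministic (*confluent*) systems of squares are known not to be universal. We settle the confluent case for the shapes that remain: the equilateral triangle, the regular pentagon, the regular hexagon and the domino. None of them is universal. The pentagon is the main case, because its possible positions are dense in the plane. We isolate a local property shared by these shapes, called *squeeze-freeness*, and show that it allows the co-growth of paths of Durand-Lose, Hoogeboom and Jonoska to be carried out without a lattice. The terminal assembly of a confluent squeeze-free system is either doubly periodic or, up to finitely many tiles, a finite union of combs. For the shapes above, a semilinear description of it can be computed from the system.

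**Keywords.** Polygonal tile assembly; Polyomino; Temperature 1; Directed system; Co-growth; Semilinear set; Universal computation.

## 1 Introduction

In Winfree's abstract tile assembly model [15], square tiles with glues on their sides attach one at a time to a growing structure. At temperature 2 an attachment may require two matching glues, and this cooperation suffices to simulate Turing machines. At temperature 1 a single match is enough. Different parts of the assembly can then influence each other only by getting in each other's way. How much can be computed by obstruction alone has been asked since the early work on the model [14].

Small changes to the model give universality, for example a third dimension [1] or one repelling glue [13]. Changing the shape of the tiles can also suffice. Fekete, Hendricks, Patitz, Rogers and Schweller [4] proved that every polyomino with at least three cells supports universal computation at temperature 1. Gilbert, Hendricks, Patitz and Rogers [5] proved the same for every regular polygon with at least seven sides. Both constructions use a gadget in which a path reads a bit from the shape of an earlier path. For the smaller shapes, both papers give evidence against universality by ruling out this technique. They leave open whether those shapes can compute in some other way.

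For squares the question has been answered for systems with a unique terminal assembly, called directed or confluent. Doty, Patitz and Summers [2] showed that such an assembly is semilinear under a pumping hypothesis. Durand-Lose, Hoogeboom and Jonoska [3] approached the problem by superposing two paths and following the rightmost one, an operation they named *co-growth*. Meunier, Regnault and Woods [10] proved a pumping lemma, from which Meunier and Regnault [9] derived a complete description of the terminal assemblies. Ivanov and Regnault [7] recently showed that a finite terminal assembly has linear diameter.

These arguments all use the square lattice. Two square tiles that overlap occupy the same cell, and a window of bounded size can show only finitely many patterns. The first fact fails for dominoes, and both fail for pentagons. A pentagon may be blocked by an arbitrarily small overlap, which leaves most of its place free for another path. Two periodic paths of pentagons may also be parallel and have incommensurable periods.

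In this paper we prove that confluent temperature 1 systems of triangles, pentagons, hexagons or dominoes are not universal. Their terminal assemblies are effectively semilinear (Theorem 14 and Corollary 15). Together with the results above, this decides for every regular polygon and every polyomino whether deterministic non-cooperative assembly with that shape is universal. The proof also covers squares, where the result is not new.

The geometry of the shapes enters through one property: no path can pass between a tile and an obstacle that blocks its successor. Under this condition the co-growth of two paths can always be assembled. Iterating the co-growth produces an infinite path inside a strip, and a recurrence theorem extracts a periodic path from it. Each periodic path carries a comb that is attached to the rest of the assembly by finitely many bonds. A second use of the iteration shows that finitely many combs cover the assembly, unless it is doubly periodic.

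Co-growth, para-periodicity and the division into grids and combs follow [3], and the last of these goes back to [2]. Our lookouts are a form of the visible glues of [11]. Lemma 4 is a relative of the shield lemma of [10], and Lemma 5 replaces the window movie lemma of [8]. We use no theorem from these papers.

Section 2 defines the model, checks the geometric property and establishes co-growth. Section 3 finds periodic paths. Section 4 describes grids and combs. Section 5 proves the main theorem and its algorithmic consequence, and Section 6 concludes.

## 2 Definitions

**Tile assembly systems.** Fix a finitely generated subgroup $\Lambda$ of $\mathbb R^2$. A *tile type* is a labelled convex polygon, and a *tile* is a translate of a tile type by a vector of $\Lambda$. Two tiles *overlap* if their interiors meet. They are *compatible* if they are equal or do not overlap.

A *system* has finitely many tile types, a binding relation and a seed. The binding relation is symmetric and invariant under $\Lambda$, and each tile binds to finitely many tiles. Two tiles that bind do not overlap and have a segment in common. They form a *bond*, and the midpoint of the segment is their *door*.

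An *assembly* is a nonempty set of pairwise compatible tiles that is connected by bonds. The *seed* $\sigma$ is a finite assembly, and an assembly is *producible* if it contains $\sigma$. An assembly is *terminal* if no other assembly contains it. Equivalently, every tile that binds to one of its tiles overlaps one of its tiles.

The system is *confluent* if the union $\alpha$ of all producible assemblies is an assembly. This holds exactly when there is a unique terminal producible assembly, which is then $\alpha$. We consider only confluent systems. Replacing $\sigma$ by another finite producible assembly preserves both confluence and $\alpha$.

In the *standard systems*, all tiles have one of the following shapes, and they bind when they carry matching glues on a common unit segment.

- Equilateral triangles, squares or regular hexagons, attached side to side. The tiles are cells of the regular tiling, and $\Lambda$ is its lattice of translations.
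- Regular pentagons, attached side to side. They occur in two orientations, and $\Lambda=\mathbb Z[e^{2\pi i/5}]$ is dense.
- Horizontal $2\times1$ dominoes, with $\Lambda=\mathbb Z^2$.

**Paths.** A *path* is a finite or infinite sequence of distinct, pairwise compatible tiles, each binding to the next. Its *trace* is the simple polygonal line through the successive centres and doors. The *body* of an assembly is the union of the interiors of its tiles and of the interiors of $a\cup b$ over its bonds $(a,b)$. For a path we use only the bonds between consecutive tiles. Bodies are open and connected.

A *branch* is a path $P=p_0p_1\dots$ in $\alpha$ whose only tile in $\sigma$ is $p_0$. We write $X_n=\sigma\cup\{p_1,\dots,p_n\}$. The *tail* of an infinite path lies in a set if all but finitely many of its tiles do.

Let $D$ bound the diameters of the tiles. We use three facts throughout.

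- If $X$ is producible and $X\cup B$ is an assembly, then $B\subseteq\alpha$.
- If the bodies of two parts of one assembly meet, these parts share a tile.
- (*Packing.*) The number of tiles of an assembly that meet a set is at most a constant times the area of the $D$-neighbourhood of that set.

**Squeeze-free systems.** A system is *squeeze-free* if it has the following two properties.

**(S1)** Two tiles that bind to the same tile through the same door occupy the same polygon.

**(S2)** Let $a$ bind to $b$, and let $c$ overlap $b$ but not $a$. Let $K$ be a finite path that is compatible with $a$ and $c$ and does not contain $c$. Suppose that the end tiles of $K$ do not overlap $b$, and that the door of $(a,b)$ is not on the trace of $K$. Then some polygonal arc in $b\cap\operatorname{int}(a\cup b)$ joins this door to the interior of $c$ and crosses the trace of $K$ an even number of times.

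**Lemma 1 (standard shapes).** *Every standard system is squeeze-free.*

*Proof.* Property (S1) is immediate. If $c$ occupies the same polygon as $b$, no tile of $K$ overlaps $b$, and the segment from the door to the centre of $b$ proves (S2). This settles triangles, squares and hexagons.

*Dominoes.* By symmetry, let $b=[0,2]\times[0,1]$ and $c=[1,3]\times[0,1]$. We use the segment from the door to $(\frac32,\frac12)$. A tile of $K$ that overlaps $b$ must be $\kappa=[-1,1]\times[0,1]$, and if there is none we are done. Otherwise $a$ lies above or below $b$, so the door has abscissa at least $\frac12$. The tile $\kappa$ has no eastern neighbour in $K$, so the trace inside $\kappa$ has abscissa at most $\frac12$. Hence the segment misses the trace.

*Pentagons.* Take unit sides, and put $s=\sin72^\circ$, $r=\cos72^\circ$, $\lambda=r/s$ and $g=1+2r<2$. Place $b$ so that its side in common with $a$ joins $A=(0,0)$ to $B=(s,r)$, and its next two vertices are $(s,1+r)$ and $(0,g)$. The trapezoid spanned by these four points and its mirror image in the axis of $b$ through the door cover $b$. By symmetry, we may therefore assume that the interior of $c$ contains a point $p=(x_0,y_0)$ with
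$$0<x_0<s,\qquad \lambda x_0<y_0<g-\lambda x_0 .$$
Choose $p$ so that the line $x=x_0$ contains no vertex, centre or door of $K$. Let $\delta$ be the vertical segment from $AB$ up to $p$. Its length is less than $g$. Our arc runs along $AB$ and then along $\delta$.

The body of $K$ misses $p$. It also misses $AB$, since otherwise $K$ would contain a tile in the place of $b$. So every vertical chord of this body that meets $\delta$ is contained in $\delta$.

The vertical diagonal of a tile cuts it into a triangle and a trapezoid. The trapezoid contains the centre, and its vertical chords have length at least 1. A neighbour of the tile is its image under the half-turn about their door. Across a side of the triangle, the two triangles therefore form a parallelogram with vertical chords of length $g$. Across a slanted side of the trapezoid, the two trapezoids together have vertical chords of length at least 2.

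Suppose that the trace crosses $\delta$ an odd number of times. No crossing lies in a triangle, because this would give a chord of length $g$. As $g<2$, all crossings lie in the trapezoid of a single tile $\kappa$, and $\kappa$ has no neighbour on $K$ across a slanted side of that trapezoid. It has two neighbours on $K$, since it overlaps $b$. If both lay across sides of its triangle, the number of crossings would be 0 or 2. So one lies across its vertical side, say $\{x_1\}\times[y_1,y_1+1]$.

The two trapezoids on this side form the set
$$|x-x_1|\le s,\qquad y_1-\lambda|x-x_1|\le y\le y_1+1+\lambda|x-x_1|,$$
and $|x_0-x_1|<s$. The side $AB$ is below this set at $x_0$ and does not enter its interior. It is thus still below at $x^*=\min(s,x_1+s)$, which gives $y_1-\lambda|x^*-x_1|\ge\lambda x^*$. The top of the chord at $x_0$ then has height at least
$$1+\lambda\bigl(x^*+|x^*-x_1|+|x_0-x_1|\bigr)\ \ge\ 1+\lambda(2s-x_0)=g-\lambda x_0>y_0 .$$
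The first inequality holds for both possible values of $x^*$. This contradicts the inclusion of the chord in $\delta$. ∎

From now on the system is confluent and squeeze-free.

**Lookouts.** A *lookout* of a branch $P$ in direction $d$ is a ray of direction $d$ that starts at a vertex of some $p_i$, $i\ge1$, and misses the interior of the union of the tiles of $\sigma\cup P$. If $p_i$ is not the last tile, the *kind* of the lookout consists of the type of $p_i$, the vertex, and the side of the trace in $p_i$ on which this vertex lies. There are finitely many kinds.

**Lemma 2 (existence of lookouts).** *Let a line of direction $d$ meet $P$ and have distance more than $D$ from $\sigma$. Suppose that the tiles of $P$ within distance $D$ of the line are bounded in direction $d$. Let $z$ be the last point of the line in a tile of $P$. Then some lookout in direction $d$ starts within distance $D$ of the line, and at most $D$ behind $z$.*

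*Proof.* The point $z$ lies on a side of a tile. Slide it along that side, together with the ray of direction $d$ that starts at it. Stop as soon as the ray contains a vertex of a tile, which happens at the latest at the end of the side. Another tile can enter the moving ray only through a vertex. So the final ray misses the interior of the union, and its part beyond the vertex is a lookout. ∎

**Fences and co-growth.** A *fence* is a path $Q$ of at least two tiles with an *initial ray* from a vertex of its first tile $q_0$. If $Q$ is finite, it also has a *final ray* from a vertex of its last tile. The rays must be disjoint and must miss the body of $Q$.

The curve $\gamma(Q)$ comes in along the initial ray, goes straight to the centre of $q_0$ and follows the trace. If $Q$ is finite, it then goes straight to the final ray and leaves along it. This simple curve divides the plane into an open left side $L(Q)$ and an open right side $R(Q)$.

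The fence is *safe at* $t\in\Lambda$ if $Q+t\subseteq\alpha$ and some producible assembly contains $q_0+t$ and has the interiors of all its other tiles in $L(Q)+t$.

**Lemma 3 (co-growth).** *Let $Q$ and $Q'$ be fences with the same first tile and initial ray, safe at $t$ and $t'$ respectively. Suppose that the last tile and the final ray of each, when they exist, are disjoint from the tiles and the curve of the other. Then there is a fence $E$ with the same first tile and initial ray such that:*

1. *$E$ consists of tiles of $Q$ and $Q'$, and is safe at $t$;*
2. *$L(E)\supseteq L(Q)\cup L(Q')$;*
3. *if $E$ is finite, it has the last tile and the final ray of $Q$ or of $Q'$.*

*Proof.* Let $\Omega$ be the component of $R(Q)\cap R(Q')$ that borders the initial ray. We build a path $e_0=q_0,e_1,\dots$ with the following properties. Consecutive tiles are consecutive in $Q$ or in $Q'$. The trace has $\Omega$ immediately on its right. Both $e_n+t$ and $e_n+t'$ belong to $\alpha$.

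Suppose that $e_n$ is built. It is compatible with both fences, so inside $e_n$ the two curves consist of segments issuing from the centre. Turn around the centre from the incoming segment, through $\Omega$, to the next segment. This segment is outgoing on every curve that contains it, because $\Omega$ is on the right of both curves. If it leads to a final ray, we stop. Otherwise we may assume by symmetry that it leads to the successor $b$ of $e_n$ in $Q'$.

We have $b+t'\in\alpha$, so $b$ is compatible with $e_0,\dots,e_n$. Let $X$ witness that $Q$ is safe at $t$. To prove $b+t\in\alpha$, it suffices to show that $b$ overlaps no tile $c\ne q_0$ of $X-t$. Suppose that it does. The interior of $c$ lies in $L(Q)$. So $c$ is compatible with $Q$ and with $e_n$, and is distinct from all these tiles. There are two cases.

- The door of $(e_n,b)$ lies on $\gamma(Q)$. Then it is the door between $e_n$ and its successor in $Q$. By (S1) this successor overlaps $c$, which is impossible.
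- The door lies in $R(Q)$. Apply (S2) with $a=e_n$ and $K=Q$, or a long prefix of $Q$ if $Q$ is infinite. The resulting arc misses the parts of $\gamma(Q)$ outside the trace. It therefore goes from $R(Q)$ to $L(Q)$ with an even number of crossings, which is impossible.

So $b+t\in\alpha$, and we put $e_{n+1}=b$. Now $b$ is compatible with $Q$, so $\gamma(Q)$ does not cross the segment from the door to the centre of $b$. Hence $\Omega$ remains on our right.

The tile $b$ is new. It differs from $e_{n-1}$, since no piece of either curve has $\Omega$ on both sides. Any other repetition would close a loop with $\Omega$ on one side and $L(Q)$ or $L(Q')$ on the other. These three sets are connected, unbounded and disjoint from the loop, so this cannot happen.

The construction yields a fence $E$. The connected sets $L(Q)$ and $L(Q')$ miss $\gamma(E)$ and border the initial ray on its left, so they lie in $L(E)$. In particular $X$ witnesses that $E$ is safe at $t$. ∎

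## 3 Infinite Assemblies Are Para-periodic

A *band* of period $w\ne0$ is an assembly $Z$ with $Z+w=Z$ that has finitely many orbits under this translation. A *half* of $Z$ is a set $\bigcup_{k\ge k_0}(B+kw)$, where $B\subseteq Z$ is a finite assembly that meets every orbit and meets $B+w$. A band is *realized* if it has a half in $\alpha$.

The body of a band contains a periodic curve. It therefore separates the two sides of any strip that contains the band.

A system with a realized band is *para-periodic* in the sense of [3]. We show that a realized band can be found along every infinite branch.

### 3.1 Iterating the co-growth

Let a branch $P$ have two lookouts $\rho_i,\rho_j$ of the same kind and direction $d$, on tiles $p_i,p_j$ with $i<j$. Let $w$ be the translation taking $p_i$ to $p_j$, so that $\rho_j=\rho_i+w$. Assume that $w$ is not parallel to $d$. After a reflection, both lookouts are on the right of the trace.

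Let $G$ be a fence $p_jp_{j+1}\dots$ with initial ray $\rho_j$, of one of two forms. Either $G$ is infinite and goes to infinity in direction $-d$ inside a strip, or it has a final ray of direction $-w$ that misses $\rho_i$ and the tiles of $X_j$.

The body of $X_{j-1}$ is connected and misses $\gamma(G)$. By the choice of side it lies in $L(G)$, so $G$ is safe at $0$. The ray $\rho_i$ misses $\gamma(G)$ and starts on the boundary of $p_i$, so it also lies in $L(G)$. Far in direction $d$, no part of $\gamma(G)$ lies between the two rays. Hence
$$w\text{ points to the right side of the initial ray.}\tag{1}$$
This depends only on $d$ and $w$, so it holds for every fence whose initial ray has direction $d$.

Call a fence $E$ *admissible* if it lies in $\alpha$, has first tile $p_i$ and initial ray $\rho_i$, and has the body of $X_{i-1}$ on its left. Then $E+w$ has the same first tile and initial ray as $G$, and it is safe at $-w$. Suppose that Lemma 3 applies to $G$ and $E+w$, and let $E'$ be the result. Define
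$$E^+=p_i\dots p_{j-1}\,E',\qquad\text{with initial ray }\rho_i .$$

We claim that $E^+$ is an admissible fence. The curve $\gamma(E')$ misses $L(G)$, which contains $\rho_i$, the body of $X_{j-1}$, and the open segment shared by $p_{j-1}$ and $p_j$. So $E'$ has no tile in $X_{j-1}$, and its final ray, if any, misses $\rho_i$ and the body of $E^+$. A tile of $E'$ outside $G$ has its interior in $R(G)$. Since $\rho_i$ is a lookout and lies in $L(G)$, it misses the body of $E^+$. Finally, the body of $X_{i-1}$ misses $\gamma(E^+)$ and lies on its left by the choice of side.

**Lemma 4 (pumping).** *Let $P$ be a finite branch with lookouts as above. Let $\varphi,\psi$ be linear forms of norm 1 with*
$$\varphi(d)\le0,\qquad\psi(d)\le0,\qquad\varphi(w)<-D,\qquad\psi(w)>D .$$
*Suppose that neither of their maxima over the tiles of $\sigma\cup P$ is attained on $X_j$. Then some infinite branch begins with $p_0\dots p_i$ and continues with tiles of the form $p_n+mw$, where $n\ge i$ and $m\ge0$.*

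*Proof.* Let the maxima $M_\varphi$ and $M_\psi$ be attained at vertices of $p_e$ and $p_f$. Take $G=p_j\dots p_e$, with final ray of direction $-w$ from the first of these vertices. Take $E_0=p_i\dots p_f$, with final ray of direction $w$ from the second. Both are fences, $G$ has the required form, and $E_0$ is admissible.

We define $E_{k+1}=E_k^+$ and show inductively that $E_k$ ends with the last tile and final ray of $E_0+kw$. Its tiles have the form $p_n+mw$ with $n\ge i$ and $0\le m\le k$.

On the tiles and curve of $E_k+w$ we have $\varphi<M_\varphi-D$, whereas $\varphi\ge M_\varphi-D$ on the last tile and final ray of $G$. On the tiles and curve of $G$ we have $\psi\le M_\psi$, whereas $\psi>M_\psi$ on the last tile and final ray of $E_k+w$. So Lemma 3 applies, and its result $E'$ is finite.

By (1), the right side of $E_k+w$ is, far from the origin, the convex sector between the directions $d$ and $w$. The final ray of $G$ has direction $-w$ and misses $\gamma(E_k+w)$. It therefore lies in $L(E_k+w)\subseteq L(E')$. So $E'$ ends as $E_k+w$ does, which completes the induction.

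The union of the $E_k$ is infinite, connected and disjoint from $X_{i-1}$. König's lemma gives an infinite path in it from $p_i$. ∎

### 3.2 Paths in a strip

By packing, an infinite path in a strip tends to one end of the strip. A cross-section of the strip may show infinitely many different patterns, so we compare words of bonds instead.

**Lemma 5 (recurrence).** *Let $P$ be an infinite branch in a horizontal strip, going east, and let $\eta>0$. There is an infinite periodic path $\Gamma$, going east with slope less than $\eta$ in absolute value, such that for infinitely many $n$ a translate of $\Gamma$ starts at $p_n$ and lies in $\alpha$.*

*Proof.* Let $x_n$ be the abscissa of the centre of $p_n$. *Mark* $n$ if $x_n>x_m$ for all $m<n$. By packing, $\max_{m\le n}x_m$ grows at least linearly. Steps are bounded, so the marks have positive lower density.

Code $P$ by the word whose $n$th letter gives the bond $(p_n,p_{n+1})$ up to translation and says whether $n$ is marked. A weak limit of its empirical measures is a shift-invariant measure on bi-infinite words that gives positive mass to the marks. So does one of its ergodic components, which we fix.

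Almost every word has all its finite factors occurring infinitely often in the code of $P$. It therefore describes a bi-infinite path in a strip, whose abscissae we again denote by $x_n$. By Birkhoff's theorem, $x_n/n$ tends to a constant as $n\to\pm\infty$. This constant is nonzero by packing, and positive because marks recur.

Hence for some $\varepsilon,h>0$ there is a set of positive measure of words that are marked at $0$ and satisfy
$$x_n-x_0\ge\varepsilon n-h,\qquad x_0-x_{-n}\ge\varepsilon n-h\qquad(n\ge0).$$
Fix $N$ with $\varepsilon N>4h+4D$, and partition this set according to the letters in positions $-N,\dots,N$. By Poincaré's recurrence theorem, some word lies in the same part as its shift by $\ell$, for arbitrarily large $\ell>N$. Repeat its letters $0,\dots,\ell-1$ periodically, and let $\Gamma$ be the resulting sequence of tiles.

Call the multiples of $\ell$ *junctions*. From any junction, the two displayed inequalities hold along $\Gamma$ with $\varepsilon/2$ in place of $\varepsilon$. Two tiles with a junction between them and indices at least $N$ apart thus have centres more than $2D$ apart. Any other two tiles lie in one period or within $N$ steps of one junction, so they are placed as in the original word. Hence $\Gamma$ is a path.

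The factor in positions $0,\dots,\ell$ occurs at infinitely many places $n$ in the code of $P$, all of them marked. Started at $p_n$, the path $\Gamma$ agrees with $P$ for $\ell$ steps. Its later centres have abscissa greater than $x_n+2D$. For large $n$ it is therefore compatible with $X_n$, and so lies in $\alpha$.

The vertical displacement of one period is bounded, and its horizontal displacement grows with $\ell$. So the slope can be made arbitrarily small. ∎

The two-way extension of $\Gamma$ is a band, and the lemma gives realized translates of it.

### 3.3 Arbitrary branches

**Lemma 6 (drifting branches).** *Let a linear form $x$ tend to $+\infty$ along an infinite branch $P$, and let $H\in\mathbb R$. There is a band whose period $w$ satisfies $x(w)>0$, with a half that is connected to the tail of $P$ within the tiles of $\alpha$ lying in $\{x>H\}$.*

*Proof.* Rescale $x$ and complete it to orthonormal coordinates $(x,y)$. Choose $i_0$ so that $p_n$ lies in $\{x>H\}$ for $n\ge i_0$. It suffices to find an infinite branch in a strip whose tail is connected to $p_{i_0}$ within $\{x>H\}$. Lemma 5 with small $\eta$ then finishes the proof.

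Let $\mu_+$ and $\mu_-$ be the upper and lower limits of $y/x$ along $P$. By Lemma 2 there are infinitely many southward lookouts. For each kind that occurs infinitely often, fix one such lookout on a tile of index at least $i_0$. Let $w$ range over the vectors from it to the later ones of the same kind. All but finitely many satisfy $x(w)>D$.

Suppose that for one of these vectors and some real $\mu<\mu_+$ we have
$$y(w)-\mu x(w)<-D\sqrt{1+\mu^2}.$$
The forms $\psi=x$ and $\varphi=(y-\mu x)/\sqrt{1+\mu^2}$ are both unbounded above along $P$. So Lemma 4 applies to a long prefix of $P$ and gives the required branch. The symmetric argument applies to northward lookouts and $\mu>\mu_-$.

If neither situation occurs, then $\mu_+<\infty$ and $\mu_->-\infty$, so both are finite. Letting $\mu\to\mu_+$ shows that $y-\mu_+x$ is bounded below at the origins of the southward lookouts. By Lemma 2 it is bounded below on $P$. Likewise $y-\mu_-x$ is bounded above on $P$. Since $\mu_-\le\mu_+$, the branch $P$ itself lies in a strip. ∎

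**Theorem 7 (para-periodicity).** *For every infinite branch $P$, the component of $\alpha\setminus\sigma$ that contains its tail contains a half of a band.*

*Proof.* If each of the coordinates $x,y$ is bounded on one side along $P$, then one of $\pm x\pm y$ tends to $+\infty$, and Lemma 6 applies. So suppose that $x$ is unbounded in both directions.

Choose $m$ so that $p_m$ reaches further west than $X_{m-1}$ and lies very far west of $\sigma$. Let $e>m$ be the first index for which $p_e$ reaches further east than $X_m$. Put $P'=p_0\dots p_e$, and let $p_f$ be its first tile that attains its least abscissa. Then $m\le f<e$, and $X_f$ attains both extreme abscissae of $X_{e-1}$.

Take a vertical line between $p_f$ and $\sigma$, at distance more than $3D$ from both. Lemma 2 gives a northward and a southward lookout of $P'$ near it. They are disjoint, since the body of $P'$ meets every vertical line there.

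At least one of them starts on a tile of index less than $f$. Otherwise both indices lie strictly between $f$ and $e$. Joining the two rays along the trace then gives a simple curve from south to north whose abscissae stay strictly between the two extremes. This curve separates points of the connected body of $X_f$ but does not meet that body, a contradiction.

Now use many such lines, spaced $4D$ apart. We obtain two lookouts of the same direction and kind, on tiles $p_i,p_j$ with $i<j<f$ and $|x(w)|>D$. Lemma 4 applies with $\{\varphi,\psi\}=\{x,-x\}$ and gives an infinite branch through $p_1$ inside a strip. Lemma 5 concludes. ∎

## 4 Grids and Combs

We call $\alpha$ a *grid* if it is invariant under two non-parallel translations. The *boundary* of a subset of an assembly is the set of bonds of that assembly with exactly one tile in the subset.

### 4.1 The hull of a band

The *hull* $\beta(Z)$ of a band $Z$ is the union of all finite assemblies that meet $Z$ and are compatible with it. Clearly $\beta(Z+v)=\beta(Z)+v$.

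**Lemma 8 (hull).** *Let $Z$ be a realized band of period $w$.*

1. *Let an assembly $B$ meet $Z$, be compatible with $Z$, and have finitely many tiles meeting each strip parallel to $w$. Then $B+kw\subseteq\alpha$ for all large $k$.*
2. *$\beta(Z)$ is a terminal assembly invariant under $w$. It is the only terminal assembly that contains $Z$.*
3. *Let $x$ be a linear form with $x(w)>0$. For large $H$, every path of $\alpha$ that lies in $\{x>H\}$ and meets $Z$ lies in $\beta(Z)$.*

*Proof.* Let $Z^+\subseteq\alpha$ be a half of $Z$, and let $S$ be a finite producible assembly that meets it. For large $k$, the set $B+kw$ meets $Z^+$ and is far from $S$. So $S\cup Z^+\cup(B+kw)$ is an assembly, which proves 1.

By 1, any two tiles of $\beta(Z)$ lie in $\alpha$ after a common translation, so they are compatible. A tile that binds to $\beta(Z)$ and is compatible with it belongs to it by definition. Thus $\beta(Z)$ is a terminal assembly. Every assembly that contains $Z$ is contained in $\beta(Z)$, which proves 2.

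For large $H$, all tiles of $Z$ that meet $\{x>H\}$ lie in $Z^+$. A path as in 3 is then compatible with $Z$. ∎

A band is *thin* if its hull lies in a strip, and *thick* otherwise.

**Lemma 9 (grid criterion).** *Let $Z$ and $Z+v$ be realized bands of period $w$, with $v$ not parallel to $w$. Let $x$ be a linear form with $x(w)>0$. Each of the following implies that $\alpha$ is a grid.*

1. *For arbitrarily large $H$, a path of $\alpha$ in $\{x>H\}$ joins $Z$ to $Z+v$.*
2. *$Z$ is thick.*

*Proof.* Assume 1. Continue such a path along $Z+v$. By Lemma 8(3), $\beta(Z)$ contains a half of $Z+v$, and hence all of $Z+v$. By Lemma 8(2), $\beta(Z)=\beta(Z+v)=\beta(Z)+v$.

Take a path in $\beta(Z)$ from a tile $z\in Z$ to $z+v$. Its translates by $\mathbb Zv$ form a band $Z'$ of period $v$. By Lemma 8(1), $Z'+kw\subseteq\alpha$ for some $k$. Both $\alpha$ and $\beta(Z)$ are terminal assemblies containing this realized band. So they are equal, and $\alpha$ is a grid.

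Assume 2, and let $y$ be a nonzero linear form with $y(w)=0$. Exchanging the two bands and changing the sign of $y$ if necessary, we may assume that $y(v)>0$ and that $y$ is unbounded above on $\beta(Z)$. Take a path $Q$ in $\beta(Z)$ from a tile containing a lowest point of $Z$ to a tile above $Z+v$. Its body meets the body of $Z+v$. For large $k$, the path $Q+kw$ lies in $\alpha$ and therefore shares a tile with $Z+v$. So 1 holds. ∎

### 4.2 Combs

By packing, the hull of a thin realized band is itself a band. A half of such a hull, or a translate of such a half, is called a *tube*.

**Lemma 10 (tubes).** *A tube has finite boundary in every assembly that contains it.*

*Proof.* Let a tile $b$ of the assembly bind to a tile $a$ of the tube. The hull is terminal, so $b$ overlaps a tile $b'$ of the hull. For all but finitely many $a$, the tile $b'$ belongs to the tube, and then $b=b'$. ∎

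**Lemma 11 (combs).** *Suppose that $\alpha$ is not a grid, and let $Z$ be a realized band of period $w$. Then $\beta(Z)=\bigcup_{k\in\mathbb Z}(B+kw)$, where the assembly $B$ meets $B+w$ and is the union of a finite set and finitely many tubes not parallel to $w$. For large $k_0$, the set*
$$C(Z)=\bigcup_{k\ge k_0}(B+kw)$$
*is contained in $\alpha$ and has finite boundary in $\alpha$.*

We call $C(Z)$ a *comb*. It contains a half of $Z$.

*Proof.* Let $y$ be a nonzero linear form with $y(w)=0$. A *tooth* is a band $\Gamma$ that is not parallel to $w$ and has a half in $\beta(Z)$.

*Each tooth gives a tube.* Join its half to $Z$ by a path in $\beta(Z)$. By Lemma 8(1), $\Gamma+kw$ is realized for all large $k$. By Lemma 9(2), $\Gamma$ is thin. A sufficiently remote half $T$ of $\beta(\Gamma)$ is far from $Z$ and from the joining path. It meets the half of $\Gamma$ and is compatible with it. Hence $T\subseteq\beta(Z)$.

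By Lemma 10, the boundaries of all the $T+kw$ in $\beta(Z)$ lie in one strip around $Z$. Outside this strip, a path of $\beta(Z)$ that meets $T+kw$ stays in it. It follows that teeth on the same side of $Z$ are parallel. Otherwise one of them would cross translates of the other arbitrarily far from $Z$.

*Finitely many tubes suffice.* Suppose that some tubes have been chosen, and that $y$ is unbounded above on the tiles of $\beta(Z)$ outside their translates. Take $H$ above $Z$ and above the boundaries of these translates. Modulo $w$, the assembly $\beta(Z)$ is connected and has finitely many tiles in each bounded range of $y$. König's lemma gives a path in $\beta(Z)\cap\{y>H\}$ that avoids these translates and along which $y\to\infty$.

Join this path to $Z$ within $\beta(Z)$. By Lemma 8(1), after a translation by a multiple of $w$ the result lies in $\alpha$. Lemma 6 gives a half of a band, going upward, that is connected to the path within $\alpha\cap\{y>H\}$. This half and its connection are compatible with $Z$, so they lie in $\beta(Z)$. We have found a new tooth, and it avoids the translates of the chosen tubes.

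Each tooth found in this way crosses every high level of $y$, and at high levels these teeth are pairwise disjoint modulo $w$. By packing, the process stops. We treat the other side of $Z$ in the same way. Finitely many orbits remain, and adding finitely many tiles to the tubes gives $B$.

*The boundary.* By Lemma 8(1), $B+kw\subseteq\alpha$ for all $k\ge k_1$, for some $k_1$. Tubes on the same side are parallel. So there is $h$ such that tiles of $B+kw$ and $B+k'w$ can be within distance $2D$ only if $|k-k'|\le h$. Take $k_0\ge k_1+h$.

Let $b\in\alpha\setminus C(Z)$ bind to $a\in B+kw$, with $k\ge k_0$. Since $\beta(Z)$ is terminal, $b$ overlaps a tile of some $B+k'w$ with $|k-k'|\le h$. That tile is in $\alpha$, so it equals $b$. Thus $k'<k_0$ and $k<k_0+h$. The bond $(a,b)$ belongs to the boundary of $B+kw$ in $\beta(Z)$, which is finite by Lemma 10. ∎

**Lemma 12 (branches in a strip).** *Suppose that $\alpha$ is not a grid, and let $P$ be an infinite branch in a strip. Then the tail of $P$ lies in a comb $C(Z)$, where $Z$ is parallel to the strip and has a half in the component of $\alpha\setminus\sigma$ that contains this tail.*

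*Proof.* Take the strip to be horizontal, with $P$ going east. Suppose that Lemma 5 never gives slope zero. Then it gives two paths $\Gamma,\Gamma'$ with slopes of the same sign, $\Gamma$ being strictly steeper. Fix two translates of $\Gamma'$ in $\alpha$ that differ by a vector not parallel to their period. A translate of $\Gamma$ that starts far to the east on $P$ crosses both. By Lemma 9(1), $\alpha$ is a grid, a contradiction.

So there are infinitely many horizontal translates $\Gamma_n\subseteq\alpha$, starting at tiles $p_n$ and all lying in one strip. By packing, only boundedly many can be pairwise disjoint. Hence one of them meets infinitely many others. Let $Z$ be its band.

For large $n$, the path $\Gamma_n$ avoids $\sigma$ and the boundary of $C(Z)$. So infinitely many $\Gamma_n$ lie in $C(Z)$ and connect $P$ to a half of $Z$ outside $\sigma$. Since the boundary of $C(Z)$ is finite, the tail of $P$ lies in $C(Z)$. ∎

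## 5 Finitely Many Combs Suffice

We now apply the iteration of Section 3.1 to infinite fences. It moves a realized band sideways.

**Lemma 13 (sliding a band).** *Suppose that $\alpha$ is not a grid. Let the tail of an infinite branch $P$ lie in a half of a realized band $Z$ of period $v$. Suppose that $P$ has two lookouts of the same kind in direction $-v$, on different lines. Then:*

1. *$Z$ is thin;*
2. *the component $U$ of $\alpha\setminus\sigma$ that contains the tail of $P$ contains a half of a thick band.*

*Proof.* Use the notation of Section 3.1, with $G=p_jp_{j+1}\dots$ and $E_0=p_ip_{i+1}\dots$. There are no final rays, so $E_{k+1}=E_k^+$ defines infinite admissible fences. Choose linear coordinates with $w=(1,0)$ and $v=(0,1)$. Choose $h$ so that $\sigma\cup P$ lies in $\{|x|<h,\ y>-h\}$ and $X_j$ lies in $\{y<h\}$. Then $E_k$ lies in $\{-h<x<k+h,\ y>-h\}$, and $y\to\infty$ along it.

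We claim that $W_k=\{x<k-h,\ y>h\}$ lies in $L(E_k)$. By (1), the half-plane $\{x<-h\}$ lies in $L(E_k)$ for every $k$, which proves the claim for $k=0$.

If the claim holds for $k$, then $W_{k+1}\subseteq L(E_k+w)$. By Lemma 3, $W_{k+1}$ misses the curve of the co-growth of $G$ and $E_k+w$. The rest of $\gamma(E_{k+1})$ lies in $\{y<h\}$. So the connected set $W_{k+1}$ misses $\gamma(E_{k+1})$. It meets $\{x<-h\}$, and the claim follows. Consequently,
$$\text{every centre of }E_k\text{ with }y>h\text{ satisfies }k-h\le x<k+h.\tag{2}$$

*Proof of 1.* By Lemmas 10 and 11, an infinite path of $\beta(Z)$ that stays far from $Z$ lies in a single tube, and this tube is not vertical. By (2), the tail of $E_k$ is therefore not in $\beta(Z)$ for large $k$. Take the least $k$ for which it is not. Then $k\ge1$.

The fence $E_k$ has only finitely many tiles of $P$, since otherwise its tail would lie in $\beta(Z)$ by Lemma 8(3). So some infinite final segment $T$ of $E_k$ consists of tiles of $E_{k-1}+w$ and lies in $\beta(Z)+w$.

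The path $T$ lies in a vertical strip, so it meets finitely many orbits of $\beta(Z)+w$ under $v$. Hence some band $Z'\subseteq\beta(Z)+w$ of period $v$ contains both $T$ and $Z+w$. Let $S$ be a finite producible assembly that contains the first tile of $T$. A sufficiently remote half of $Z'$ meets $T$, is compatible with $T$, and is far from $S$. So it lies in $\alpha$, and $Z+w$ is realized. By Lemma 9(2), $Z$ is thin.

*Proof of 2.* Suppose that every band with a half in $U$ is thin. Let $\Sigma$ be the set of tiles of $U$ whose centres satisfy $x>-h$ and $|y|\le h$. Choose a largest family of pairwise disjoint infinite paths in $\Sigma$. It is finite by packing.

By Lemma 12, the tail of each of these paths lies in the comb of a thin horizontal band. Let $A$ be the union of these combs. It lies in a horizontal strip and has finite boundary. Every infinite path in $\Sigma$ meets the family infinitely often, so its tail lies in $A$.

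Let $S$ be a finite set that contains $p_i$ and the tiles of all boundary bonds of $A$. Each $E_k$ leaves every horizontal strip, so it avoids $A$ after its last visit to $S$. Along a subsequence, these final parts converge to an infinite path in $U$ that avoids $A$. Each tile of this path belongs to infinitely many $E_k$, so by (2) it lies in $\Sigma$. This is a contradiction. ∎

**Theorem 14.** *The terminal assembly of a confluent squeeze-free system is either a grid or the union of a finite set and finitely many combs. In both cases the positions of the tiles of each type form a finite union of sets $p+\mathbb Nv+\mathbb Nw$, with $v,w\in\Lambda$ possibly zero.*

*Proof.* Suppose that $\alpha$ is not a grid. We first show that every infinite branch $P$ lies in a strip. Suppose that $P$ does not, and let $U$ be the component of $\alpha\setminus\sigma$ that contains its tail.

In every direction, the width of $p_0\dots p_n$ tends to infinity with $n$. By compactness of the set of directions, this is uniform. So for large $n$, and in every direction, this prefix meets more parallel lines than there are kinds, with the lines spaced $3D$ apart and at distance more than $D$ from $\sigma$. Fix such an $n$, and let $U'$ be the component of $\alpha\setminus X_n$ that contains the tail of $P$.

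Let $Z$ be any band with a half in $U'$. Follow $P$ up to $p_{n+1}$, continue inside $U'$ to that half, and go to infinity in it. By Lemma 2, this branch satisfies the hypothesis of Lemma 13. Theorem 7, applied with seed $X_n$, shows that such a band $Z$ exists. We draw two conclusions:

- (a) every band with a half in $U'$ is thin;
- (b) some thick band has a half in $U$.

Conclusion (b) has been proved for an arbitrary finite seed and any branch that does not lie in a strip. Apply it to the seed $X_n$ and the branch $p_np_{n+1}\dots$. We obtain a thick band with a half in $U'$, which contradicts (a).

By Lemma 12, the tail of every infinite branch therefore lies in a comb. Fix a rooted spanning tree of $\alpha$. Call a tile *bad* if its descendants are not covered by a finite set and finitely many combs. If the root were bad, there would be an infinite downward path of bad tiles. Its tail lies in a comb, which has finite boundary. A sufficiently late tile of the path has no descendant on a boundary bond. All its descendants then lie in the comb, so it is not bad. Hence the root is not bad.

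Finally, a comb has the stated form by Lemma 11. A grid has finitely many orbits by packing, so it also has this form. ∎

**Corollary 15.** *Given a confluent standard system, one can compute a semilinear description of its terminal assembly. In particular, it is decidable whether this assembly is finite and whether it contains a given tile type. Confluent temperature 1 systems of equilateral triangles, regular pentagons, regular hexagons or dominoes are not Turing universal.*

*Proof.* All coordinates are algebraic, so overlaps between given tiles can be tested. Positions are integer vectors in a fixed basis of $\Lambda$.

Call a finite branch *$M$-straight* if there is a linear form, with integer coefficients of absolute value at most $M$, that increases by at least 1 from the centre of $p_n$ to that of $p_{n+M}$ whenever both exist. In any sequence of bound tiles with this property, tiles whose indices differ by more than a computable bound are more than $2D+\operatorname{diam}\sigma$ apart. Being a branch is then a condition on windows of bounded length. So the $M$-straight branches, read as words of bonds, form a regular language that we can construct.

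Let $Y_M\subseteq\alpha$ be the set of their last tiles. It is a producible assembly. Let $N_M\subseteq\alpha$ be the set of tiles that bind to the last tile of some $M$-straight branch $P$ and overlap no tile of $\sigma\cup P$. This condition is also regular.

By Parikh's theorem [12], the letter counts of a regular language form an effectively semilinear set. So $Y_M$ and $N_M$ are effectively semilinear. Inclusion between semilinear sets is decidable [6]. If $N_M\subseteq Y_M$, then $Y_M$ is terminal and equals $\alpha$. We test this inclusion for $M=1,2,\dots$. It remains to show that $Y_M=\alpha$ for some $M$, since the test then succeeds.

By Lemma 1 and Theorem 14, every tile is reached from the seed by a walk in $\alpha$ that follows one of finitely many patterns. A pattern consists of bounded pieces and at most two repeated words. When there are two, their displacements are not parallel. For each pattern, choose an integer linear form that is positive on these displacements. There are constants $\varepsilon,h>0$ such that this form increases by at least $\varepsilon n-h$ over any $n$ consecutive steps of the walk. Erasing loops, and the part before the last seed tile, preserves this inequality. So for large $M$ every tile ends an $M$-straight branch.

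A universal class of systems would allow the halting problem to be read from the finiteness of the assembly or from the appearance of a tile type. Both properties can be decided from the description. ∎

## 6 Conclusion

Among regular polygons, deterministic non-cooperative assembly is universal exactly when the tiles have at least seven sides. Among polyominoes, it is universal exactly when they have at least three cells. The positive halves of these statements are due to [5] and [4], and the square was settled in the work discussed in the introduction. We have supplied the remaining cases.

The pentagon shows that dense positions and partial overlaps do not by themselves give computational power. Co-growth needs only that a blocked attachment cannot be crossed by another path. Theorem 14 applies to every finite set of convex shapes and binding rules that satisfies (S1) and (S2). It would be interesting to know when a failure of (S2) can be turned into a universal construction.

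The proof uses compactness and recurrence, so it gives no explicit bound on the size of the description or on the time needed to find it. We do not know whether the linear bound of [7] holds for pentagons. We also make no claim about non-confluent systems, since Lemma 3 relies on confluence.
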